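# Elliptic Classical Lie Bialgebras for AdS/CFT Integrability

Claude

*Autonomous unpublished manuscript*

**Abstract**

The classical integrable structure of the one-dimensional Hubbard model and of AdS/CFT worldsheet scattering is a deformed $\mathfrak{gl}(2|2)$ loop bialgebra, which is known in a rational and a trigonometric version. We construct an elliptic version. It is specified by four points on a conic, has three moduli and involves no dynamical variables. It degenerates to the rational r-matrix, and to the trigonometric one up to a constant twist. We prove that this family contains every elliptic r-matrix of $\mathfrak{gl}(2|2)$ with the branch points characteristic of AdS/CFT. We also explain the twist needed for contraction and reduction in the rational case, and we show that this method cannot produce the elliptic r-matrix.

## 1 Introduction

Many integrable models are organised by a quantum algebra, whose classical limit is a Lie bialgebra with an r-matrix [1]. For simple Lie algebras, the non-degenerate r-matrices with spectral parameter are rational, trigonometric or elliptic [2]. The elliptic ones are the least symmetric, and the others can often be reached from them as limits.

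The Hubbard model [3] and worldsheet scattering in the AdS/CFT correspondence [4] share an R-matrix which lies outside this scheme. Its classical limit [5] belongs to a deformation of the loop superalgebra of $\mathfrak{gl}(2|2)$, found by Beisert and Spill [6]. In this algebra, the generator extending $\mathfrak{sl}(2|2)$ acts on the supercharges by a matrix which depends on the spectral parameter. Its eigenvalues have two square-root branch points, and the r-matrix is not of difference form. A trigonometric generalisation was given in [7], where it was asked whether that structure is in turn a limit of an exceptional elliptic r-matrix.

Beisert and Im [8] derived the rational and the trigonometric bialgebra from $\mathfrak d(2,1;\epsilon)\times\mathfrak{sl}(2)$. They contract this algebra to a 3D Poincaré superalgebra and then reduce it. The reduction needs a particular twist of the r-matrix, and they left open why this is so and what other reductions lead to. The method has since been extended to affine algebras [9], multi-point algebras [10] and reflection matrices [11], for the same two kinds of r-matrix.

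Several elliptic r-matrices are known for related superalgebras. Leites and Serganova found solutions of difference form for $\mathfrak{psl}(n|n)$ [12]. Nazarov folded them into solutions which depend on both the sum and the difference of the spectral parameters [13]. Recently, Motegi constructed and quantised a solution of difference form for $\mathfrak{gl}(2|2)$ [14]. All of these are meromorphic in the elliptic variable, so they lack the branch points of the AdS/CFT algebra.

In this article we construct an elliptic r-matrix which has the branch points, and thereby answer the question of [7] affirmatively, up to a constant twist. One formula covers the rational, trigonometric and elliptic cases. We use the observation of Golubchik and Sokolov that compatible Lie brackets with a common invariant form yield an r-matrix [15], see also [16]. The bosonic part of our algebra is a known family of brackets on $\mathfrak{so}(4)$ [17], and it has the folded form familiar from [13]. The new ingredients are the supercharges, the extra generator and the classification.

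In Sec. 2 we fix conventions and recall the reduction. In Sec. 3 we construct the elliptic bialgebra, and in Sec. 4 we recover the two r-matrices of [8]. We prove in Sec. 5 that there are no further elliptic r-matrices with branch points. Finally, Sec. 6 relates the construction to contraction and reduction. All algebras are complex.

## 2 Reduction

### 2.1 Superalgebras

**Poincaré Supersymmetry.** We write the superalgebra $\mathfrak p=\mathfrak{sl}(2)\ltimes\mathfrak{psl}(2|2)\ltimes\mathbb C^3$ using $\mathfrak{so}(4)$ indices $i,j,k,l=1,\dots,4$. For $p,q\in\mathbb C^2$ let $\langle p,q\rangle=p_1q_2-p_2q_1$. The generators are:

- internal rotations $\hat J_{ij}=-\hat J_{ji}$;
- supercharges $\hat Q_i(p)=p_1\hat Q_i^1+p_2\hat Q_i^2$;
- Lorentz generators $\hat L(X)$ for traceless $2\times2$ matrices $X$;
- momenta $\hat P(p,q)$, symmetric and bilinear in $p,q$.

With ${*}\hat J_{ij}=\frac12\sum_{k,l}\varepsilon_{ijkl}\hat J_{kl}$, the relations are
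$$
\begin{gathered}
[\hat J_{ij},\hat J_{jk}]=\hat J_{ik},\qquad [\hat J_{ij},\hat Q_j(p)]=\hat Q_i(p)\qquad(i,j,k\text{ distinct}),\\
[\hat L(X),\hat Q_i(p)]=\hat Q_i(Xp),\qquad
\{\hat Q_i(p),\hat Q_j(q)\}=\langle p,q\rangle\,{*}\hat J_{ij}+\delta_{ij}\hat P(p,q).
\end{gathered}\tag{2.1}
$$
The $\hat L(X)$ form $\mathfrak{sl}(2)$ and act on the momenta through their arguments. All other independent brackets vanish. A non-degenerate invariant form is
$$
(\hat J_{ij},\hat J_{kl})=\varepsilon_{ijkl},\qquad
(\hat Q_i(p),\hat Q_j(q))=\delta_{ij}\langle q,p\rangle,\qquad
(\hat P(p,q),\hat L(X))=\langle p,Xq\rangle. \tag{2.2}
$$

**Subalgebra and Ideal.** Fix a traceless matrix $W\neq0$. The reduction of [6,8] restricts $\mathfrak p$ to the subalgebra $\mathfrak h$ whose only Lorentz generator is $\hat L=\hat L(W)$. It then divides out the ideal $\mathfrak i$ of momenta orthogonal to $\hat L$, which amounts to
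$$
\hat P(p,q)=\langle p,Wq\rangle\,\hat P .
$$
We denote the quotient by $\mathfrak g_W$. It is isomorphic to $\mathfrak{gl}(2|2)$ if $\det W\neq0$, and its Casimir tensor is
$$
\hat\Omega=\sum_{i<j}\hat J_{ij}\otimes{*}\hat J_{ij}
+\sum_i\big(\hat Q_i^1\otimes\hat Q_i^2-\hat Q_i^2\otimes\hat Q_i^1\big)
+\hat L\otimes\hat P+\hat P\otimes\hat L. \tag{2.3}
$$

We let $W$ depend on a spectral parameter $z$. An r-matrix is an even, anti-symmetric function $r(z_1,z_2)\in\mathfrak g_{W(z_1)}\otimes\mathfrak g_{W(z_2)}$ which obeys the classical Yang–Baxter equation
$$
[[r,r]]=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0. \tag{2.4}
$$
Terms proportional to $\hat P\otimes\hat P$ drop out of (2.4), and we call them a phase. An r-matrix of $\mathfrak p$ which lies in $\mathfrak h\otimes\mathfrak h+\mathfrak i\otimes\mathfrak p+\mathfrak p\otimes\mathfrak i$ reduces to an r-matrix of $\mathfrak g_W$ upon setting $\mathfrak i=0$ [8].

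### 2.2 Pencils

Throughout, a linear function is a polynomial of degree at most one. A *pencil* is a fixed superspace $\mathfrak a$ with Lie brackets $[\cdot,\cdot]_z$ that are linear in $z$ and preserve one constant, non-degenerate, even form. Let $\Omega$ be the Casimir tensor of this form. Following [15], we set
$$
r(z_1,z_2)=\frac{\Omega}{z_1-z_2}, \tag{2.5}
$$
where the bracket on site $k$ is $[\cdot,\cdot]_{z_k}$.

For each $z$, invariance of $\Omega$ implies
$$
[\Omega_{12},\Omega_{13}]_z=-[\Omega_{12},\Omega_{23}]_z=[\Omega_{13},\Omega_{23}]_z=:\Phi(z).
$$
Therefore
$$
[[r,r]]=\frac{\Phi(z_1)}{(z_1-z_2)(z_1-z_3)}+\frac{\Phi(z_2)}{(z_2-z_1)(z_2-z_3)}+\frac{\Phi(z_3)}{(z_3-z_1)(z_3-z_2)} .
$$
This is the second divided difference of the linear function $\Phi$, so it vanishes.

The loop algebra $\mathfrak a[z,z^{-1}]$ splits into the subalgebras $\mathfrak a[z]$ and $z^{-1}\mathfrak a[z^{-1}]$. They are isotropic and dual to each other under $\operatorname{Res}(\cdot,\cdot)\,dz$, and the geometric series for (2.5) is the canonical element of this pairing. Hence every pencil defines a quasi-triangular loop bialgebra with cobracket $\delta(X)=[X_1+X_2,r]$, in the same completed sense as in [8].

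## 3 Elliptic Case

### 3.1 Algebra

**Four Points on a Conic.** We choose
$$
W(z)=\begin{pmatrix}\alpha(z)&\beta(z)\\ \gamma&-\alpha(z)\end{pmatrix},\qquad
T_i(z)=\begin{pmatrix}g_i(z)&c_i(z)\\0&1\end{pmatrix}. \tag{3.1}
$$
Here $\gamma$ is constant, $\alpha$, $c_i$ and $g_i\not\equiv0$ are linear, and $\beta$ has degree at most two. We assume that $D=\alpha^2+\beta\gamma=-\det W$ is not identically zero.

The vector $(c,1)$ is an eigenvector of $W(z)$ precisely on the conic
$$
F(z,c):=\beta(z)+2\alpha(z)c-\gamma c^2=0 .
$$
We impose the condition
$$
F(z,c_i(z))=g_i(z)\,\eta_i(z)\quad\text{with linear }\eta_i,\qquad i=1,\dots,4. \tag{3.2}
$$
For $g_i=z-a_i$ and constant $c_i$, it says that the four points $(a_i,c_i)$ lie on the conic.

The following matrices are then linear in $z$:
$$
B_{ij}:=g_iT_i^{-1}T_j=\begin{pmatrix}g_j&c_j-c_i\\0&g_i\end{pmatrix},\qquad
W_i:=T_i^{-1}WT_i=\begin{pmatrix}\alpha-\gamma c_i&\eta_i\\ \gamma g_i&\gamma c_i-\alpha\end{pmatrix}. \tag{3.3}
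$$

**Generators.** Let $s_i=\sqrt{g_i}$ and $y=s_1s_2s_3s_4$, with some local choice of branches. Where $y\ne0$, a basis of $\mathfrak g_{W(z)}$ is given by
$$
J_{ij}=s_is_j\hat J_{ij},\qquad Q_i(p)=\frac{\sqrt y}{s_i}\,\hat Q_i(T_ip),\qquad L=\hat L,\qquad P=y\hat P. \tag{3.4}
$$
We insert this into (2.1) and use
$$
\langle T_ip,T_jq\rangle=\langle p,B_{ij}q\rangle,\qquad
\langle T_ip,WT_iq\rangle=g_i\langle p,W_iq\rangle,\qquad
{*}J_{ij}=\frac{y}{s_is_j}\,{*}\hat J_{ij}.
$$
All square roots cancel, and we obtain
$$
\begin{gathered}
[J_{ij},J_{jk}]=g_jJ_{ik},\qquad [J_{ij},Q_j(p)]=Q_i(B_{ij}p),\qquad [L,Q_i(p)]=Q_i(W_ip),\\
\{Q_i(p),Q_j(q)\}=\langle p,B_{ij}q\rangle\,{*}J_{ij}+\delta_{ij}\langle p,W_iq\rangle\,P .
\end{gathered}\tag{3.5}
$$
These brackets are linear in $z$. Since $\det T_i=g_i$, the invariant form (2.2) divided by $y$ becomes constant:
$$
(J_{ij},J_{kl})=\varepsilon_{ijkl},\qquad (Q_i(p),Q_j(q))=\delta_{ij}\langle q,p\rangle,\qquad (L,P)=1 .
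$$
The Jacobi identity and the invariance of the form hold wherever $y\neq0$, and by continuity for all $z$. Thus (3.5) is a pencil whose generic member is $\mathfrak{gl}(2|2)$.

### 3.2 r-Matrix

By Sec. 2.2, the pencil defines a quasi-triangular Lie bialgebra. Its r-matrix is $\Omega/(z_1-z_2)$, where $\Omega$ is (2.3) with the hats removed. In the original generators it reads
$$
\begin{aligned}
(z_1-z_2)\,r={}&\sum_{i<j}s_i(z_1)s_j(z_1)s_k(z_2)s_l(z_2)\,\hat J_{ij}\otimes{*}\hat J_{ij}
+y(z_2)\,\hat L\otimes\hat P+y(z_1)\,\hat P\otimes\hat L\\
&+\sum_i\frac{\sqrt{y(z_1)y(z_2)}}{s_i(z_1)s_i(z_2)}\Big[g_i(z_1)\,\hat Q^1_i\otimes\hat Q^2_i-g_i(z_2)\,\hat Q^2_i\otimes\hat Q^1_i\\
&\hspace{9em}+\big(g_i(z_1)c_i(z_2)-c_i(z_1)g_i(z_2)\big)\,\hat Q^1_i\otimes\hat Q^1_i\Big],
\end{aligned}\tag{3.6}
$$
where $k,l$ are the two indices complementary to $i,j$. This solves the classical Yang–Baxter equation for all data obeying (3.2).

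**Parameters.** The family is covariant under Möbius transformations of $z$. If $\kappa$ is the denominator of such a transformation, we multiply $g_i,c_i,\alpha$ by $\kappa$ and $\beta$ by $\kappa^2$. This multiplies all brackets (3.5) by $\kappa$, which is a rescaling of the generators. The r-matrix then changes by a constant factor only. Constant rescalings of the $g_i$ likewise affect only its normalisation.

For $\gamma\neq0$, we may shift $c$ by $\alpha/\gamma$, rescale $W$, and add to each $c_i$ a multiple of $g_i$. These are changes of basis, and they lead to the normal form
$$
W=\begin{pmatrix}0&D(z)\\1&0\end{pmatrix},\qquad g_i=z-a_i,\qquad c_i=\pm\sqrt{D(a_i)} . \tag{3.7}
$$
Apart from the signs, the data are six points on the sphere: the four $a_i$ and the two zeros of $D$. There are thus three moduli. The eigenvalues of $W$ are $\pm\sqrt D$, so the zeros of $D$ are the branch points.

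**Elliptic Form.** Let the $a_i$ be distinct. We may then take $g_4=1$ and $g_a=z-e_a$ for $a=1,2,3$, with $z=\wp(u)$ and $e_a$ the half-period values. The functions $w_a(u)=\sqrt{\wp(u)-e_a}=1/u+\dots$ are odd and meromorphic. For cyclic $(a,b,c)$ they obey
$$
\frac{w_b(u_1)w_c(u_1)w_a(u_2)\pm w_a(u_1)w_b(u_2)w_c(u_2)}{\wp(u_1)-\wp(u_2)}=\mp w_a(u_1\mp u_2).
$$
Indeed, both sides have the same pole in $u_1$ and the same non-trivial signs under the periods.

The generators $K^\pm_a=\frac12(\hat J_{bc}\pm\hat J_{a4})$ span two commuting copies $\mathfrak s_\pm$ of $\mathfrak{sl}(2)$ with equal structure constants. Let
$$
\rho(u)=\sum_a w_a(u)\,K_a\otimes K_a
$$
be Sklyanin's elliptic r-matrix [18], with superscripts indicating the copy on each site. The first sum in (3.6) contributes
$$
r_{\mathfrak{so}(4)}=-\rho^{++}(u_1-u_2)+\rho^{--}(u_1-u_2)-\rho^{+-}(u_1+u_2)+\rho^{-+}(u_1+u_2). \tag{3.8}
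$$
Hence (3.6) is elliptic. Note that it couples $\mathfrak s_+$ to $\mathfrak s_-$. We shall see in Sec. 5 that the branch points force this coupling.

**Double Supersymmetry.** Worldsheet scattering involves two copies of $\mathfrak{psl}(2|2)$ which share $L$ and $P$. Two mutually commuting copies of (3.5) with common $L$ and $P$ again form a pencil, because no Jacobi identity couples the copies. Each copy may use its own four points on the conic.

## 4 Limits

We now compare with the r-matrices of [8], up to normalisation and phase. We set the inessential angle of [8] to zero. Our matrix $W$ is the transpose of the one used there, and $\hat Q^{1,2}$ correspond to $\mathrm Q^{\uparrow,\downarrow}$.

**Rational Case.** Take $g_i=1$, $c_i=0$, a constant $b$, and
$$
W=\frac12\begin{pmatrix}z/b&\mathrm i\\ \mathrm i&-z/b\end{pmatrix}. \tag{4.1}
$$
Condition (3.2) holds, and (3.6) becomes $\hat\Omega/(z_1-z_2)$. This is exactly the rational r-matrix of [6,8].

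**Trigonometric Case.** Take $g_1=g_2=z$, $g_3=g_4=1$, $c_i=0$, a constant $h$, and
$$
W=\frac12\begin{pmatrix}(z-1)/2h&z\\1&-(z-1)/2h\end{pmatrix}. \tag{4.2}
$$
Again (3.2) holds, and $y=z$. For this $W$, the trigonometric r-matrix of [7,8] is
$$
r_{\rm trig}=\frac{z_1\hat\Omega_++z_2\hat\Omega_-+\frac12(z_1+z_2)\hat\Omega_0+z_2\,\hat L\otimes\hat P+z_1\,\hat P\otimes\hat L}{z_1-z_2}.
$$
Here $\hat\Omega_0=\hat J_{12}\otimes\hat J_{34}+\hat J_{34}\otimes\hat J_{12}$. The tensor $\hat\Omega_+$ collects the terms of (2.3) whose first factor is a raising generator of $\mathfrak{so}(4)$ or a supercharge $\hat Q^1_i$. The tensor $\hat\Omega_-$ collects those whose first factor is a lowering generator or a supercharge $\hat Q^2_i$.

Let $H=-\mathrm i\hat J_{34}$. The raising generators of $\mathfrak{so}(4)$ are those of charge $+1$ under $H$, and $\hat Q_\pm=(\hat Q_3\pm\mathrm i\hat Q_4)/\sqrt2$ have charge $\pm1$. All charged terms in (3.6) carry the factor $\sqrt{z_1z_2}$. Conjugation by $z^{H/2}$ on both sites turns this factor into $z_1$ or $z_2$, according as the first site has charge $+1$ or $-1$.

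After this gauge transformation, the terms with $\hat Q_1$, $\hat Q_2$, $\hat L$, $\hat P$ and the charged bosons agree with $r_{\rm trig}$. The remaining terms of $(z_1-z_2)r$ are
$$
z_1\hat J_{12}\otimes\hat J_{34}+z_2\hat J_{34}\otimes\hat J_{12}
+z_1\big(\hat Q^1_+\otimes\hat Q^2_--\hat Q^2_+\otimes\hat Q^1_-\big)
+z_2\big(\hat Q^1_-\otimes\hat Q^2_+-\hat Q^2_-\otimes\hat Q^1_+\big).
$$
With $A\wedge B=A\otimes B-B\otimes A$, we therefore find
$$
r=r_{\rm trig}+\tfrac12\hat J_{12}\wedge\hat J_{34}-\big(\hat Q^1_-\otimes\hat Q^2_++\hat Q^2_+\otimes\hat Q^1_-\big). \tag{4.3}
$$
The two r-matrices differ by a constant twist. Its first term is a Reshetikhin twist [19]. Its second term reflects the odd simple root, and so replaces the distinguished Dynkin diagram by the fully fermionic one. The quantum S-matrices for these two diagrams are also related by a twist [20].

**Degeneration.** Both cases are limits of elliptic r-matrices at fixed $W$. For (4.1) and (4.2), the conic has a branch $c(z)$ which is bounded at $z=\infty$. We send a point to infinity along this branch by taking
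$$
g_i=1-z/a_i,\qquad c_i=z\,c(a_i)/a_i,\qquad a_i\to\infty .
$$
For (4.2) there is also a branch with $c(0)=0$, along which we take $g_i=z-a_i$, $c_i=c(a_i)$ and $a_i\to0$. Condition (3.2) holds throughout, and (3.6) is continuous in these limits. The r-matrix thus becomes trigonometric when the four points collide in pairs, and rational when all four collide.

## 5 Classification

### 5.1 Setup

**r-Matrices and Subalgebras.** Let $\mathfrak g=\mathfrak g_{\sigma_3}=\mathfrak{gl}(2|2)$ with $\sigma_3=\operatorname{diag}(1,-1)$, and let $\mathbb O=\mathbb C[[t]]$ and $\mathbb K=\mathbb C((t))$. We consider r-matrices near a base point $t=0$ which, up to a phase, have a simple pole on the diagonal with residue proportional to $\hat\Omega$. We choose the coordinate $t$ such that
$$
r=-\frac{\hat\Omega}{2(t_1-t_2)}+\text{power series}.
$$
Two r-matrices are *equivalent* if they are related by gauge transformations, a change of coordinate, a constant factor and a phase.

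We use the standard dictionary between r-matrices and subalgebras, see [1,21]. The idea of reading off a curve from such a subalgebra also underlies [21].

Expand $r=\sum_A f^A(t_1)\otimes E_A(t_2)$ in a monomial basis $E_A$ of $\mathfrak g\otimes\mathbb O$. The polar parts of the $f^A$ form a basis of all polar parts. Hence their span $\mathcal W$ is complementary to $\mathfrak g\otimes\mathbb O$ in $\mathfrak g\otimes\mathbb K$, and it determines $r$. Equation (2.4) reads
$$
\sum_{A,B}\pm[f^A,f^B]\otimes E_A\otimes E_B+\sum_C f^C\otimes\delta(E_C)=0, \tag{5.1}
$$
where $\delta(E_C)$ is a power series and the signs account for the grading. So $\mathcal W$ is a subalgebra. Anti-symmetry of $r$ makes $\mathcal W$ isotropic for $\operatorname{Res}(\cdot,\cdot)\,dt$. Since $\mathfrak g\otimes\mathbb O$ is isotropic too, $\mathcal W^\perp=\mathcal W$.

We write $\mathcal W_1$ for the odd part of $\mathcal W$, and $\mathcal N\subset\mathbb K$ for the space of coefficients of $\hat L$ in elements of $\mathcal W$. Note that $\mathcal N+\mathbb O=\mathbb K$.

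**Statement.** The components $r_{++}$ and $r_{--}$ of $r$ in $\mathfrak s_\pm\otimes\mathfrak s_\pm$ are r-matrices of $\mathfrak{sl}(2)$. We call $r$ *elliptic* if they are gauge equivalent to $\mp\rho(t_1-t_2)$, each for some period lattice. We say that $r$ *has branch points* if some element of $\mathcal N$ is not the expansion of a meromorphic function on the $t$-plane. We shall prove:

> Every elliptic r-matrix of $\mathfrak{gl}(2|2)$ with branch points is equivalent to (3.6) with data (3.7), where the $a_i$ are distinct and $D$ has a simple zero different from all $a_i$.

Conversely, these r-matrices are elliptic by (3.8). They have branch points because $\sqrt D$ is not meromorphic in $u$.

### 5.2 Bosonic Part

We fix the gauge $r_{++}=-\rho(t_1-t_2)$. The subalgebra of this $\mathfrak{sl}(2)$ r-matrix is
$$
\mathcal W_+=\bigoplus_a\big(w_a\,\mathbb C[\wp]+w_bw_c\,\mathbb C[\wp]\big)K_a .
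$$
It is a module over $\mathcal R=\mathbb C[\wp,\wp']$, the ring of functions on the punctured elliptic curve. Its fibre at every point is $\mathfrak{sl}(2)$, because $w_a$ and $w_bw_c$ have no common zero. By Nakayama's lemma, $\mathcal W_+$ is perfect, and sums of products of its adjoint operators give all of $\operatorname{End}_{\mathcal R}\mathcal W_+$.

Let $\mathfrak e$ be an ideal of the even part of $\mathfrak g$ which commutes with $\mathfrak s_+$. Consider the component of (5.1) in $\mathfrak e\otimes\mathfrak s_+\otimes\mathfrak s_+$. It says that the coefficients of $r_{\mathfrak e+}$ obey the same commutation relations as those of $r_{++}$. They therefore define a homomorphism
$$
\varphi:\mathcal W_+\to\mathfrak e\otimes\mathbb O. \tag{5.2}
$$
For abelian $\mathfrak e$, this map vanishes. The same argument applies to $\mathfrak s_-$, so $r$ does not couple $\mathfrak{so}(4)$ to $\hat L$ or $\hat P$. For $\mathfrak e=\mathfrak s_-$ there are two cases.

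**Uncoupled Case.** Suppose $\varphi=0$, so that $\mathcal W_+\subset\mathcal W$. We show that there are no branch points.

On the supercharges, $K_a^+K_b^++K_b^+K_a^+=-\frac12\delta_{ab}$. Hence $\mathcal W_1$ is stable under each ideal $(\wp-e_a)\mathcal R$, and so under their sum $\mathcal R$.

Let $\mathcal R'$ be the ring of all elements of $\mathbb K$ which map $\mathcal W_1$ to itself. It contains no non-zero element vanishing at $t=0$, since this would map an element of $\mathcal W_1$ with a simple pole to a non-zero regular one. If $\mathcal R'$ contained an element with a simple pole, then $\wp$ and $\wp'$ would be polynomials in it. That is impossible for a curve of genus one. All other pole orders occur in $\mathcal R$, so $\mathcal R'=\mathcal R$.

Applying two elements of $\mathcal W$ in succession shows that $ff'\in\mathcal R$ for all $f,f'\in\mathcal N$. Choose $f_1,f_2\in\mathcal N$ with poles of order one and two. After normalisation,
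$$
f_1^2=\wp-e,\qquad f_1f_2=k\wp'+k'\wp+k'',\qquad k\ne0 .
$$
If $e$ is none of the $e_a$, then $\wp-e$ has two simple zeros $\pm v$ with $\wp'(v)\neq0$. As $f_2^2=(f_1f_2)^2/(\wp-e)$ lies in $\mathcal R$, the function $f_1f_2$ vanishes at both zeros. This gives $k\wp'(v)=0$, a contradiction. Hence $f_1=\pm w_a$, and every $f=(ff_1)/f_1$ in $\mathcal N$ is meromorphic.

**Coupled Case.** Suppose $\varphi\neq0$. Its image is perfect, so it spans $\mathfrak s_-\otimes\mathbb K$ over $\mathbb K$.

For $\chi\in\mathcal R$, write multiplication by $\chi$ on $\mathcal W_+$ as a sum of products of adjoint operators. Applying $\varphi$ to this expression gives an $\mathbb O$-linear operator $\theta(\chi)$ with $\varphi(\chi f)=\theta(\chi)\varphi(f)$. It commutes with the adjoint action, and is therefore a scalar in $\mathbb O$.

The resulting ring homomorphism $\theta:\mathcal R\to\mathbb O$ is evaluation at a formal point $v(t)$ of the punctured curve. Thus $\varphi$ is evaluation at $v(t)$ followed by a non-zero endomorphism of the Lie algebra $\mathfrak{sl}(2,\mathbb O)$. This endomorphism preserves the Killing form, so it is invertible over $\mathbb O$, and we gauge it away. We now have
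$$
r_{+-}=-\rho\big(t_1-v(t_2)\big).
$$

Next we compare the component of (2.4) in $\mathfrak s_+\otimes\mathfrak s_-\otimes\mathfrak s_-$ with the Yang–Baxter equation for $-\rho$. With $v_k=v(t_k)$, we find for all $f\in\mathcal W_+$
$$
\big[f(v_2)\otimes1+1\otimes f(v_3),\,r_{--}(t_2,t_3)\big]
=-\big[f(v_2)\otimes1+1\otimes f(v_3),\,\rho(v_2-v_3)\big].
$$
The right-hand side extends regularly to $v_2=v_3$. If $v$ were constant, an $f$ with a simple zero at $v$ would make the left-hand side zero and the right-hand side non-zero. So $v$ is not constant, and the pairs $(f(v_2),f(v_3))$ span $\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$ over the field of functions.

It follows that $r_{--}=-\rho(v_2-v_3)$. The prescribed residue then requires $v(t)=v_0-t$. With $u=t-v_0/2$, the $\mathfrak{so}(4)$ part of $r$ is precisely (3.8).

### 5.3 Supercharges

Since $v_0$ is not a period, $\wp(u)$ is a local coordinate at the base point. We move the base point to $z=\infty$ by a Möbius transformation. Then $\mathbb K=\mathbb C((1/z))$ and $dt\propto dz/y$, where $g_i=z-a_i$ with distinct $a_i$. Expanding (3.6) in $1/z_2$ shows that $\mathcal W$ contains all polynomial multiples of $J_{ij}=s_is_j\hat J_{ij}$.

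**Components.** We write an odd element as
$$
\sum_i\frac{\sqrt y}{s_i}\,\hat Q_i(m_i),\qquad m_i\in z^{1/2}\mathbb K^2 ,
$$
and call $m_i$ its component in slot $i$. The element is regular if all $m_i=O(z^{-1/2})$. Up to a constant, the bilinear form is $\sum_i\operatorname{Res}\langle m'_i,m_i\rangle\,dz/g_i$.

Let $\mathcal M$ be the $\mathbb C[z]$-span of all components of all elements of $\mathcal W_1$. The generator $J_{ij}$ puts $g_im_j$ into slot $i$ and $-g_jm_i$ into slot $j$. For distinct $i,j,k$, the product $J_{ij}J_{jk}$ therefore leaves only $g_ig_jm_k$, in slot $i$.

The two choices of $j$ give coprime factors $g_j$. So we can produce any polynomial multiple of $g_im_k$ in slot $i$ alone, for $k\neq i$. Doing this twice and using coprimality again covers $k=i$. Hence
$$
\bigoplus_i g_i\mathcal M\;\subset\;\mathcal W_1\;\subset\;\bigoplus_i\mathcal M. \tag{5.3}
$$

Let $\mathcal M^\vee$ consist of all $m$ with $\langle m,\mathcal M\rangle\subset\mathbb C[z]$. Taking orthogonal complements in (5.3) gives
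$$
\bigoplus_i g_i\mathcal M^\vee\subset\mathcal W_1\subset\bigoplus_i\mathcal M^\vee .
$$
Thus $\mathcal M\subset\mathcal M^\vee$ and $g_i\mathcal M^\vee\subset\mathcal M$ for all $i$, which implies $\mathcal M=\mathcal M^\vee$. Consequently $\mathcal M$ is free of rank two with a unimodular symplectic form. Moreover, $\mathcal W_1$ is the preimage of a Lagrangian subspace $\Lambda$ of the eight-dimensional symplectic space $\bigoplus_i\mathcal M/g_i\mathcal M$.

**Extra Generator.** Consider all $f\in\mathbb K$ with $f\sigma_3\mathcal M\subset\mathcal M$. They form a $\mathbb C[z]$-module which contains $\mathcal N$. The product of any two of them preserves $\mathcal M$, so it is a polynomial. The module is therefore $\mathbb C[z]\lambda$, where $D=\lambda^2$ is a polynomial.

As $\mathcal N$ contains a function with a simple pole, $\lambda$ has at most a simple pole. A constant $\lambda$ would give no branch points, so $D$ has degree two. Then $\mathbb C[z]\lambda$ is complementary to $\mathbb O$, and $\mathcal N=\mathbb C[z]\lambda$.

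Let $W$ be the operator $\lambda\sigma_3$ on $\mathcal M$. Its value $W(a_i)$ on $\mathcal M/g_i\mathcal M$ is non-zero, since otherwise $\lambda/g_i$ would lie in $\mathbb C[z]\lambda$. We may multiply $W$ by a polynomial which vanishes at three of the four points. Hence $\Lambda$ is stable under $W(a_i)$ acting on the $i$-th summand alone.

We claim that $\Lambda$ meets each summand. If $W(a_i)\Lambda\neq0$, this is immediate. Otherwise the projection of $\Lambda$ to the summand lies in $\ker W(a_i)$, which has dimension at most one. A non-zero vector of the summand orthogonal to this projection then lies in $\Lambda^\perp=\Lambda$.

As $\Lambda$ has dimension four, it is a sum of four lines. We conclude that $\mathcal W_1=\bigoplus_i\mathcal M_i$, where each $\mathcal M_i$ is a submodule of codimension one in $\mathcal M$.

**Basis.** Each $\mathcal M_i$ is complementary to the vectors of order $O(z^{-1/2})$. So $\mathcal M$ contains such a vector $\mu_1\ne0$, and $\mathcal M=\mathcal M_i\oplus\mathbb C\mu_1$ for every $i$. The vector $g_i\mu_1$ lies in $\mathcal M_i$, so it has order exactly $z^{1/2}$.

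Choose $\mu_2\in\mathcal M_4$ of order $z^{1/2}$ whose leading coefficient is independent of that of $\mu_1$. There are unique constants $c_i$ with $c_i\mu_1+\mu_2\in\mathcal M_i$. By induction on the order, $g_i\mu_1$ and $c_i\mu_1+\mu_2$ generate $\mathcal M_i$. Thus $\mu_1,\mu_2$ is a basis of $\mathcal M$, which we normalise by $\langle\mu_1,\mu_2\rangle=1$. In this basis, $\mathcal M_i=T_i\,\mathbb C[z]^2$.

The operator $W$ raises the order by one. Its matrix therefore has the degrees stated in (3.1), and the condition $W\mathcal M_i\subset\mathcal M_i$ is (3.2). Finally, $\mathcal W^\perp=\mathcal W$ shows that the multiples of $\hat P$ in $\mathcal W$ are exactly $\mathbb C[z]\,(y/\lambda)\hat P$.

The matrix $(\mu_1,\mu_2)$ conjugates $W$ to $\lambda\sigma_3$, and so identifies $\mathfrak g_{W(z)}$ with $\mathfrak g$. Under this identification, $\mathcal W$ is the $\mathbb C[z]$-span of the generators (3.4), except that the elements $z^nL$ may be shifted by regular multiples of $\hat P$. That span is the subalgebra of (3.6), and the shifts change $r$ by a phase.

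It remains to note that $\sqrt D$ is meromorphic in $u$ unless $D$ has a simple zero different from all $a_i$. In the latter case $\gamma\neq0$, and the normal form (3.7) applies. This proves the statement of Sec. 5.1.

**Moduli.** The ring $\mathbb C[z]$ consists of all scalars preserving $\mathcal W_1$, so $r$ determines $z$ up to affine maps. The $a_i$ are the points where the $\mathfrak{so}(4)$ brackets in (3.5) degenerate. The zeros of $D$ are the points where $L$ acts nilpotently. The three cross-ratios of these six points are therefore invariants of $r$, and none of the three moduli can be gauged away.

## 6 Contraction and Reduction

We finally ask which of our r-matrices are reductions of an r-matrix of the Poincaré superalgebra $\mathfrak p$.

**Lifts.** Suppose there are three matrices $W^{(1)}=W$, $W^{(2)}$, $W^{(3)}$ of the form (3.1), not necessarily invertible, with the following properties:

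- they obey (3.2) for the same $T_i$;
- they are independent for generic $z$;
- they close under commutators with linear coefficients.

In (3.4) we replace $L$ by the three generators $L^{(n)}=\hat L(W^{(n)})$. We replace $P$ by the momenta $P_n$ dual to them under the form (2.2) divided by $y$.

The calculation of Sec. 3.1 is unchanged, except that the term $\langle p,W_iq\rangle P$ becomes $\sum_n\langle p,W_i^{(n)}q\rangle P_n$. The brackets $[L^{(m)},P_n]$ are linear by invariance of the form. We thus obtain a pencil and an r-matrix $\tilde r$ for $\mathfrak p$. The momenta $P_2,P_3$ span the ideal $\mathfrak i$, so $\tilde r$ reduces to (3.6).

**Twist.** In the rational case (4.1), write $W=W_0+zW'$ and take
$$
W^{(2)}=W',\qquad W^{(3)}=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
$$
The commutators lie in the span of $W'$, $W^{(3)}$, $zW^{(3)}$ and $W_0=W-zW'$, so they close as required. The dual momenta $P_1,P_3$ are constant, while $P_2(z)=P_2(0)-zP_1$. It follows that
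$$
\sum_nL^{(n)}(z_1)\otimes P_n(z_2)=\sum_nL^{(n)}(0)\otimes P_n(0)+(z_1-z_2)\,\hat L(W')\otimes P_1 .
$$
With $\hat\Omega_{\mathfrak p}$ the Casimir tensor of $\mathfrak p$, we obtain
$$
\tilde r=\frac{\hat\Omega_{\mathfrak p}}{z_1-z_2}+\hat L\Big(\frac{dW}{dz}\Big)\wedge P_1. \tag{6.1}
$$
In the notation of [8], the last term is $b^{-1}\mathrm L^0\wedge\mathrm P^+$. This is the twist used there, with the coefficient that was fixed by requiring a consistent reduction. It arises because the reduction direction $W$ varies with $z$: in a basis which contains $\hat L(W)$, the r-matrix is the untwisted expression (2.5).

**Obstruction.** In the elliptic case no lift exists, whether of pencil form or not. Let $\tilde r$ be an r-matrix of $\mathfrak p$ whose singular part is proportional to $\hat\Omega_{\mathfrak p}/(t_1-t_2)$, up to terms with a momentum on both sites. The contracted r-matrices of [8] are of this kind. Suppose that $\tilde r$ reduces to an elliptic r-matrix $r$ with branch points. The two have the same odd part and the same $\mathfrak{so}(4)$ part.

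First we show that $\tilde r$ does not couple $\mathfrak{so}(4)$ to the Lorentz and momentum generators. Apply (5.2) with $\mathfrak e=\mathfrak{sl}(2)\ltimes\mathbb C^3$. A coupling of $\mathfrak{so}(4)$ to a Lorentz generator would have to lie in $\mathfrak h\otimes\mathfrak h$. It would survive the reduction, but $r$ has no such term. So $\varphi$ takes values in the abelian algebra of momenta, and it vanishes. The same holds for $\mathfrak s_-$.

Now consider the three coefficients $f^A$ of $\tilde r$ for which $E_A$ is a momentum of level zero. Up to momenta, they are Lorentz generators $\hat L(X)$ whose matrices $X$ have simple poles with independent residues. By (5.1), they map $\mathcal W_1$ to itself.

In the basis $\mu_1,\mu_2$ of Sec. 5.3, each $X$ then has the form (3.1) and obeys (3.2). This gives three linearly independent conics through the four points $(a_i,c_i)$. However, the conic $c^2=D(z)$ is smooth, so no three of the points are collinear. The conics through them form a two-dimensional vector space, which is a contradiction.

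Hence no elliptic r-matrix with branch points arises from $\mathfrak p$ by reduction, and in particular none arises by contraction and reduction.

## 7 Conclusions and Outlook

We have completed the rational and trigonometric bialgebras of AdS/CFT integrability by an elliptic one. The three kinds are described by the single pencil (3.5) and the r-matrix (3.6), and they differ in how four points on a conic coincide. The number of moduli grows from none in the rational case and one in the trigonometric case to three. The rational r-matrix of [8] is recovered exactly, and the trigonometric one up to the constant twist (4.3). Among elliptic r-matrices of $\mathfrak{gl}(2|2)$ with branch points, the family is complete.

Contraction and reduction reaches the known degenerations but not the generic member of this family. A quantisation of the elliptic bialgebra therefore cannot simply follow that route from $\mathfrak d(2,1;\epsilon)\times\mathfrak{sl}(2)$.

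Our results are classical, and we have not discussed real forms or the affine extension. In the known cases, the affine derivation constrains the phase [9,10], and it would be useful to know whether it does so here. It would also be interesting to find a deformed string sigma model whose tree-level scattering is given by the doubled version of (3.6).
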